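\documentclass[11pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\epsilon}
\newcommand{\blt}{\noindent --\, }
\title{Linear programming bounds for degenerate CSS codes\\ and for secret sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the linear programming bounds for classical codes, including their recent improvements by classical--quantum channels, remain valid for degenerate CSS quantum codes and for arbitrary, possibly nonlinear, secret sharing schemes. The proof is related to Samorodnitsky's observation that the projections of the points of a code on the characters of low weight are almost independent. For a degenerate code only the off-diagonal blocks of the Gram matrix of these projections can be controlled. We show that this suffices if the argument is run on both sides of the Fourier transform.

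There are two consequences. First, CSS codes are asymptotically worse than general stabilizer codes. A long CSS code on $n$ qubits has distance below $0.183n$, while stabilizer codes of positive rate reach $0.189n$. Second, for every fixed $q$, the smallest threshold gap of a nontrivial secret sharing scheme with $n$ shares from an alphabet of size $q$ is $n/q + o(n)$. The previous lower bound was $(n+2)/(2q-1)$.
\end{abstract}

\section{Introduction}

A {\it scheme} of length $n$ over an alphabet of size $q$ is a family of $K \ge 2$ probability distributions $\mu_1,...,\mu_K$ on $\Z_q^n$ with disjoint supports. Its {\it distance} $d$ is the smallest Hamming distance between the supports of two different distributions. Its {\it dual distance} $d'$ is the largest integer such that the $K$ distributions have the same marginal on every set of $d'-1$ coordinates. We ask how large $K$ can be when $q$ is fixed and both distances grow linearly with $n$.

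The main example is a pair of binary linear codes $C_2 \subsetneq C_1 \subseteq \F_2^n$, with $\mu_1,...,\mu_K$ uniform on the cosets of $C_2$ in $C_1$. The two distances are then the smallest weights in $C_1 \setminus C_2$ and in $C_2^{\perp} \setminus C_1^{\perp}$. Such a pair is the same thing as a CSS quantum code \cite{cs,steane} with $k = \log_2 K$ logical qubits. A general scheme is the same thing as a perfect secret sharing scheme, in which $\mu_s$ is the distribution of the $n$ shares of the secret $s$.

Suppose for a moment that $C_1$ and $C_2^{\perp}$ themselves have minimal distances $\delta n$ and $\delta' n$. Since $k = \dim C_1 + \dim C_2^{\perp} - n$, every asymptotic upper bound $R(\cdot)$ on the rate of binary codes gives
\begin{equation}
\label{pure}
\frac kn ~\le~ R(\delta) + R(\delta') - 1 + o(1).
\end{equation}
In general, however, $C_2$ and $C_1^{\perp}$ may contain many light vectors. The code is then called {\it degenerate}, and this derivation of (\ref{pure}) fails. In good quantum LDPC codes \cite{pk}, for instance, both spaces are spanned by vectors of constant weight. It is an old question whether degeneracy allows a quantum code to escape the bounds that hold without it (see \cite{al,sk}).

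The classical bounds we have in mind are the two linear programming bounds of \cite{mrrw}, which come from the program of \cite{dels}, and their recent improvements \cite{openai,ag} (see also \cite{barg,salmon}). Alrabiah and Guruswami \cite{ag} put these bounds in a common form, as an optimization over classical--quantum channels. We denote the optimal value by $R^*_q(\delta)$ and define it in Section~\ref{subsubsec:channels}. By \cite{ag}, $R^*_2$ bounds the rate of binary codes and lies strictly below both bounds of \cite{mrrw}.

Our argument has a point of contact with the proof of the first linear programming bound given by Samorodnitsky \cite{sam}, which continues \cite{ft,ns}. He projects the points of a code on the span of the characters of low weight, and forms a weighted Gram matrix $\big(f(y+z)\big)_{y,z}$ of the projections. He then shows that the diagonal carries a noticeable part of the sum of the squared entries, so that the projections are almost independent. We consider schemes and prove that (\ref{pure}) holds with $R = R^*_q$, with no assumption of nondegeneracy or of linearity. Throughout, $\theta = 1 - \frac1q$.

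\begin{theorem}
\label{thm:main}
Let $q \ge 2$, let $0 < \delta, \delta' < \theta$, and let $\e > 0$. If $n$ is sufficiently large, then every scheme of length $n$ with distance at least $\delta n$ and dual distance at least $\delta' n$ satisfies
\[
\frac 1n \log_q K ~\le~ R^*_q(\delta) + R^*_q(\delta') - 1 + \e.
\]
In particular, if $R^*_q(\delta) + R^*_q(\delta') < 1$, then for large $n$ no such scheme exists, even with $K = 2$.
\end{theorem}

A few remarks on the statement and on its proof.

\blt The applications below need only two explicit estimates on $R^*_q$, which we verify in Lemma~\ref{lem:channels}. They are the Plotkin bound and, for $q=2$, the second linear programming bound. The latter is stronger than the Hamming bound, so degenerate CSS codes satisfy, in particular, $\frac kn \le 1 - H(\delta/2) - H(\delta'/2) + o(1)$, where $H$ is the binary entropy function.

\blt Split a Gram matrix like that of \cite{sam} into blocks according to the secret. A degenerate scheme gives no control over the diagonal blocks, since their points may be close to each other. We therefore work with the off-diagonal blocks. Estimating their squared entries bounds the density of pairs of points with different secrets, at any given distance that is not too large, by the corresponding density on the dual side. The same estimate holds with the two sides exchanged. When the two inequalities are multiplied, the unknown densities cancel and leave a bound on $K$. Estimates of single components of the distance distribution of an ordinary code go back to \cite{abl}.

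\blt For the first linear programming bound our test function is $f^2$, with $f$ spanned by characters of low weight, as in \cite{sam}. To reach $R^*_q$ we attach to each point a positive semidefinite matrix instead of a vector. This idea is due to \cite{openai,ag}.

\subsection{CSS codes}
\label{subsec:css}

The distance of a CSS code is $\min\{d,d'\}$. Good CSS codes exist up to relative distance $H^{-1}(1/2) = 0.110...$ \cite{cs}. For general stabilizer codes on qubits, the quantum Gilbert--Varshamov bound \cite{crss} gives codes of relative distance $\delta$ and of any rate below
\[
R_{GV}(\delta) ~=~ 1 - H(\delta) - \delta \log_2 3,
\]
which is positive for $\delta \le 0.189$. These are both existence results, so they do not tell us whether anything is really lost by restricting attention to CSS codes.

To our knowledge this has been open. The bounds of \cite{rains,al}, and the recent linear programming bounds for general quantum codes \cite{zc}, hold for all stabilizer codes, and no bound of this kind can lie below $R_{GV}$. A bound specific to CSS codes is obtained by extracting a classical code of length at most $(n+k)/2$, dimension $k$, and distance $\min\{d,d'\}$ (cf.\ \cite{sk}). At small rates this allows relative distance up to $1/4$. Theorem~\ref{thm:main} answers the question.

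\begin{proposition}
\label{pro:css}
The following holds for CSS codes on $n$ qubits with $k \ge 1$ logical qubits, if $n$ is sufficiently large.
\begin{enumerate}
\item The distance is smaller than $0.183 n$.
\item Fix $0.15 \le \delta \le 0.183$. If the distance is at least $\delta n$, then $\frac kn \le R_{GV}(\delta) - 0.004$.
\end{enumerate}
Hence, for every $0.15 \le \delta \le 0.189$, stabilizer codes of relative distance $\delta$ attain a strictly larger asymptotic rate than CSS codes.
\end{proposition}

Two things are not settled by this.

\blt The largest relative distance of CSS codes is now known to lie between $0.110$ and $0.183$, but we do not determine it. This is the familiar gap for classical codes of rate $1/2$.

\blt We do not separate the two classes at high rates. For small $\delta$ the explicit bounds of Lemma~\ref{lem:channels} lead to values above $R_{GV}(\delta)$.

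\subsection{Secret sharing}
\label{subsec:ss}

In a scheme with distances $d$ and $d'$, any $t = d'-1$ shares reveal nothing about the secret, and any $r = n-d+1$ shares determine it. The difference $r-t$ is the {\it threshold gap}. We call the scheme {\it nontrivial} if $t \ge 1$ and $r \le n-1$, and we write $g_q(n)$ for the smallest gap of a nontrivial scheme.

Cascudo, Cramer and Xing \cite{ccx} and Bogdanov, Guo and Komargodski \cite{bgk} proved the inequalities $r - t \ge (n-t+1)/q$ and $r-t \ge (r+1)/q$ for nontrivial schemes. Together they give $g_q(n) \ge (n+2)/(2q-1)$. Better bounds are known for linear schemes with long secrets \cite{cgr}, but we know of no earlier improvement for general schemes. We find the correct constant.

\begin{proposition}
\label{pro:gap}
For every fixed $q \ge 2$ we have $g_q(n) = \frac nq + o(n)$.
\end{proposition}

We add two remarks.

\blt Away from the extreme thresholds the theorem says more. For one-bit shares and large $n$ there is no scheme with $t \ge 0.183n$ and $r \le 0.817n$. The inequalities above allow $t \approx n/3$ and $r \approx 2n/3$.

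\blt It matters that the scheme is perfect. If a small error is allowed, one-bit shares suffice for every constant relative gap \cite{lcgsw}.

{\bf Organization}: Section~\ref{subsec:backg} collects the notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Propositions~\ref{pro:css}~and~\ref{pro:gap} are deduced from it in Section~\ref{sec:appl}.

\subsection{Background, definitions, and notation}
\label{subsec:backg}

The weight $|x|$ of $x \in \Z_q^n$ is the number of its non-zero coordinates. For matrices, $\|\cdot\|_2$ is the Frobenius norm and $\|\cdot\|_{op}$ is the operator norm.

\subsubsection{Fourier analysis and positive functions}
\label{subsubsec:Fourier}

For functions on $\Z_q^n$ we use unnormalized sums. With $\omega = e^{2\pi i/q}$,
\[
\wh f(\alpha) = \sum_x f(x)\, \omega^{-\alpha \cdot x}, \qquad \ip{f,g} = \sum_x f(x) g(x), \qquad (f \ast g)(x) = \sum_y f(y) g(x-y),
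\]
and $\|f\|_1 = \sum_x |f(x)|$. A real function is {\it symmetric} if it depends only on the weight. If $f,g,h$ are symmetric, then so are $\wh f$, $fg$ and $f \ast g$, and
\[
\wh{\wh f\,} = q^n f, \quad \ip{f,g} = q^{-n} \ip{\wh f, \wh g}, \quad \wh{f \ast g} = \wh f\, \wh g, \quad \wh{fg} = q^{-n} \wh f \ast \wh g, \quad \ip{f \ast g, h} = \ip{f, g \ast h}.
\]
To {\it symmetrize} a function is to average it over each sphere $\{|x| = j\}$. This commutes with the Fourier transform, because $\ip{h, \wh f\,} = \ip{\wh h, f}$ and the transform of a symmetric $h$ is symmetric.

We call $f$ {\it positive} if it is symmetric, $f \ge 0$, and $\wh f \ge 0$. Transforms, products and convolutions of positive functions are positive. A positive function attains its maximum at $0$.

We will use the function
\begin{equation}
\label{ell}
\ell(x) ~=~ 1 - \frac{|x|}{\theta n} ~=~ \frac{1}{(q-1)n} \sum_{|\alpha| = 1} \omega^{\alpha \cdot x},
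\end{equation}
whose values lie in $[-1,1]$. For $0 \le p \le 1$, let $\beta_p$ be the product distribution in which each coordinate is $0$ with probability $1-p$, and is otherwise uniform on the non-zero symbols. Then
\begin{equation}
\label{noise}
\beta_p \ast \beta_{p'} = \beta_{p''}, \qquad \mbox{where} \quad 1 - \frac{p''}{\theta} = \Big(1 - \frac{p}{\theta}\Big)\Big(1 - \frac{p'}{\theta}\Big).
\end{equation}

\subsubsection{Channels and the function $R^*_q$}
\label{subsubsec:channels}

A {\it channel} is a pair $(\sigma, U)$ of complex matrices of the same finite size, where $\sigma$ is positive semidefinite of trace $1$, and $U$ is unitary with $U^q = I$. For $a \in \Z_q$ put $\sigma_a = U^a \sigma U^{-a}$, and let $\bar\sigma = \frac1q \sum_a \sigma_a$. Note that $\bar\sigma$ commutes with $U$. We restrict all matrices to the range of $\bar\sigma$, so that $\bar\sigma$ is invertible. The numbers
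\[
\pi(a) ~=~ \frac1q \Tr\big(\sigma\, \bar\sigma^{-1/2} \sigma_a\, \bar\sigma^{-1/2}\big)
\]
form a probability distribution on $\Z_q$. The {\it error} of the channel is $p = 1 - \pi(0)$. Its {\it information} is $\chi = S(\bar\sigma) - S(\sigma)$, where $S(\sigma) = -\Tr \sigma \log_q \sigma$. (These are the error of the pretty good measurement and the Holevo information.) We set
\[
R^*_q(\delta) ~=~ \inf\big\{\chi:~ (\sigma,U) \mbox{ is a channel with error } p < \delta\big\}.
\]
For $q = 2$ this is the best bound provided by the criterion of \cite{ag}. Our proofs use only the definition.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

The proof uses a test function which is concentrated inside the ball of radius $\delta n$ and is small at the origin. The first lemma obtains such a function from the squared entries of a Gram matrix. The second modifies it so that vectors of unusually large weight can be ignored on both sides of the Fourier transform.

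\begin{lemma}
\label{lem:gram}
Fix a channel with error $p$ and information $\chi$, and fix $\eta > 0$. There is $\gamma > 0$ such that for all large $n$ there is a positive function $F_0$ on $\Z_q^n$ with
\[
F_0(0) ~\le~ q^{(\chi - 1 + 2\eta) n} \qquad \mbox{and} \qquad \|F_0 - \beta_p\|_1 ~\le~ 2^{-\gamma n}.
\]
\end{lemma}

\begin{lemma}
\label{lem:test}
Let $0 < \delta < \theta$, $R > R^*_q(\delta)$, and $0 < \tau < 1$. Let $L = \{x:~\ell(x) < -\tau\}$. There are constants $0 \le p < \delta$ and $C, \gamma > 0$ such that for all large $n$ there is a positive function $F$ on $\Z_q^n$ with the following properties.
\begin{enumerate}
\item $F(0) \le q^{(R-1)n}$.
\item $\sum_{|x| \ge \delta n} F(x) \le 2^{-\gamma n}$.
\item $C \cdot F \ge \beta_p - E$ pointwise, for some $E \ge 0$ with $\|E\|_1 \le 2^{-\gamma n}$.
\item For every positive function $h$,
\[
\sum_{x \in L} F(x) h(x) \le \frac18 \ip{F,h} \qquad \mbox{and} \qquad \sum_{x \in L} \wh F(x) h(x) \le \frac18 \ip{\wh F,h}.
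\]
\end{enumerate}
\end{lemma}

The two lemmas are proved in Sections~\ref{subsec:gram}~and~\ref{subsec:test}. Here we derive the theorem from them.

We first record what we need to know about a scheme. The four functions below play the role of the quantum weight enumerators of \cite{sl}. Fourier positivity of a similar kind was used for secret sharing in \cite{bgk}.

\begin{definition}
Let $K \ge 2$ and $c > 0$. A {\it $(K,c)$-system} is a quadruple $(P,D,P',D')$ of nonnegative symmetric functions on $\Z_q^n$, with $P(0) > 0$ and $P'(0) > 0$, such that
\begin{equation}
\label{system}
\wh P ~=~ c\,(P' + D') \qquad \mbox{and} \qquad \wh{P + D} ~=~ cK\, P'.
\end{equation}
\end{definition}

Subtracting the two identities gives
\begin{equation}
\label{Dhat}
\wh D ~=~ c\,\big((K-1) P' - D'\big).
\end{equation}
Transforming them once more gives $\wh{P'} = c'(P+D)$ and $\wh{P'+D'} = c'K P$, where
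\begin{equation}
\label{cc}
c \cdot c' ~=~ \frac{q^n}{K}.
\end{equation}
Thus $(P',D',P,D)$ is a $(K,c')$-system, which we call the {\it dual} system. We also see that $P+D$ and $P'+D'$ are positive.

\begin{lemma}
\label{lem:system}
A scheme with $K$ distributions and with distances $d$ and $d'$ gives a $(K,1)$-system in which $D$ and $D'$ are not identically zero, $D(x) = 0$ for $|x| < d$, and $D'(\alpha) = 0$ for $|\alpha| < d'$.
\end{lemma}

\begin{proof}
Let $\mu_{s,s'}$ be the distribution of $y - z$, for independent $y \sim \mu_s$ and $z \sim \mu_{s'}$. Let $\mu = \frac1K \sum_s \mu_s$. Put
\[
P = \frac1K \sum_s \mu_{s,s}, \qquad D = \frac1K \sum_{s \ne s'} \mu_{s,s'}, \qquad P' = |\wh\mu|^2, \qquad D' = \frac1K \sum_s |\wh{\mu_s} - \wh\mu|^2.
\]
Then $\wh P = \frac1K \sum_s |\wh{\mu_s}|^2 = P' + D'$ and $\wh{P+D} = K |\wh\mu|^2$. Clearly $P(0) > 0$, $P'(0) = 1$, and $D \ne 0$. Also $D' \ne 0$, since the $\mu_s$ are distinct. The function $D$ vanishes below weight $d$ by the definition of $d$. The value $\wh{\mu_s}(\alpha)$ is determined by the marginal of $\mu_s$ on the support of $\alpha$, so $D'$ vanishes below weight $d'$. Symmetrizing the four functions preserves all of these properties.
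\end{proof}

Now fix $\delta$ and $\delta'$ as in the theorem, and set
\[
\tau ~=~ \frac1q \cdot \min\Big\{1 - \frac{\delta}{\theta},~ 1 - \frac{\delta'}{\theta}\Big\}, \qquad L = \{x:~\ell(x) < -\tau\}.
\]
For $h \ge 0$ write $M(h) = \max_{x \notin L} h(x)$. The next lemma is the main step.

\begin{lemma}
\label{lem:main}
Let $R > R^*_q(\delta)$. There are constants $C_1$ and $n_0$, depending only on $q$, $\delta$, $R$ and $\tau$, such that the following holds for $n \ge n_0$. In every $(K,c)$-system in which $D$ vanishes below weight $\delta n$, we have $M(D') > 0$ and
\[
M(D) ~\le~ C_1 n \cdot c\, q^{(R-1)n} \cdot M(D').
\]
The same is true with $\delta'$ in place of $\delta$.
\end{lemma}

\begin{proof}
Since $\tau$ is defined symmetrically, it is enough to treat $\delta$. Take $F$, $p$, $C$, $\gamma$ from Lemma~\ref{lem:test}, and let $G = q^{-n} \wh F$. Then $G \ge 0$ and $\sum_{\alpha} G(\alpha) = F(0)$. By the third property of $F$, we have $G(0) > 0$. Consider the nonnegative numbers
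\[
a = \ip{F,D}, \qquad b = c \ip{G,D'}, \qquad s = a + b.
\]
Since $a = \ip{G, \wh D}$, the identity (\ref{Dhat}) gives
\begin{equation}
\label{s}
s ~=~ c\,(K-1) \ip{G,P'} ~>~ 0.
\end{equation}

{\it A lower bound on $s$.} For every $z \in \Z_q^n$, by Fourier inversion, (\ref{Dhat}) and (\ref{s}),
\[
(F \ast D)(z) ~=~ \sum_{\alpha} G(\alpha) \wh D(\alpha)\, \omega^{\alpha \cdot z} ~\le~ c \ip{G,\, (K-1)P' + D'} ~=~ s + b ~\le~ 2s.
\]
Averaging over $z$, we get $\ip{F \ast \beta_{p'}, D} \le 2s$ for every $0 \le p' \le 1$.

Let $x \notin L$ with $D(x) > 0$, and let $j = |x|$. Then $-\tau \le \ell(x) \le 1 - \delta/\theta$. Since $p < \delta$, the choice of $\tau$ shows that $\ell(x) / (1 - p/\theta)$ lies in $\big[-\frac{1}{q-1}, 1\big]$. This interval is the range of $1 - p'/\theta$. So, by (\ref{noise}), there is $p'$ with $\beta_p \ast \beta_{p'} = \beta_{j/n}$. The most likely weight under $\beta_{j/n}$ is $j$, and it has probability at least $\frac{1}{n+1}$. By the third property of $F$, for large $n$,
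\[
\sum_{|y| = j} (F \ast \beta_{p'})(y) ~\ge~ \frac1C \Big(\frac{1}{n+1} - 2^{-\gamma n}\Big) ~\ge~ \frac{1}{2Cn}.
\]
The functions $F \ast \beta_{p'}$ and $D$ are nonnegative, and $D$ is symmetric. Hence $\frac{D(x)}{2Cn} \le 2s$, and therefore
\begin{equation}
\label{lower}
M(D) ~\le~ 4Cn \cdot s.
\end{equation}

{\it An upper bound on $s$.} By (\ref{system}), (\ref{s}) and $K \ge 2$,
\[
\ip{F, P+D} ~=~ cK \ip{G,P'} ~\le~ 2s, \qquad c\ip{G, P'+D'} ~=~ \frac{s}{K-1} + b ~\le~ 2s.
\]
Apply the fourth property of $F$ to the positive functions $P+D$ and $P'+D'$. It shows that the points of $L$ contribute at most $s/4$ to $a$, and at most $s/4$ to $b$.

The points outside $L$ contribute at most $2^{-\gamma n} M(D)$ to $a$, by the second property of $F$ and the assumption on $D$. They contribute at most $c F(0) M(D')$ to $b$. Using (\ref{lower}), we obtain
\[
s ~\le~ \frac s2 + 4Cn\, 2^{-\gamma n} \cdot s + c F(0)\, M(D').
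\]
For large $n$ the middle term is at most $s/4$, and so $s \le 4c F(0) M(D')$. Since $s > 0$, this gives $M(D') > 0$. Together with (\ref{lower}) and the first property of $F$, it gives the required inequality with $C_1 = 16C$.
\end{proof}

We can now finish the proof of the theorem. Let $R = R^*_q(\delta) + \e/3$ and $R' = R^*_q(\delta') + \e/3$. Apply Lemma~\ref{lem:main} to the system given by Lemma~\ref{lem:system}, and then, with $\delta'$ and $R'$, to its dual. We find that $M(D)$ and $M(D')$ are both non-zero, and that
\[
M(D) ~\le~ C_1 n \cdot c\, q^{(R-1)n} M(D'), \qquad M(D') ~\le~ C_1' n \cdot c' q^{(R'-1)n} M(D).
\]
Multiply the two inequalities, cancel $M(D) M(D')$, and use (\ref{cc}). This gives
\[
K ~\le~ C_1 C_1' n^2 \cdot q^{(R + R' - 1) n},
\]
which implies the theorem for large $n$. \qed

\subsection{Proof of Lemma~\ref{lem:gram}}
\label{subsec:gram}

We truncate the pretty good measurement to typical subspaces, a standard device in quantum information theory \cite{hjsww}.

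Let $A = \sigma^{\otimes n}$ and $B = \bar\sigma^{\otimes n}$. For $x \in \Z_q^n$ let $U^x = U^{x_1} \otimes \cdots \otimes U^{x_n}$, and for a matrix $Y$ write $Y_x = U^x Y U^{-x}$. Then $B$ commutes with every $U^x$, and
\begin{equation}
\label{average}
q^{-n} \sum_x A_x ~=~ B.
\end{equation}
Let $\Lambda$ be the projection on the eigenspaces of $B$ with eigenvalues at least $q^{-(S(\bar\sigma) + \eta) n}$. Let $A'$ be obtained from $A$ by replacing with zero all eigenvalues larger than $q^{-(S(\sigma) - \eta) n}$. The eigenvalues of $A$ and of $B$ form product distributions, so Hoeffding's inequality gives $\gamma_0 > 0$ such that, with $\xi = 2^{-\gamma_0 n}$,
\[
\Tr(A - A') \le \xi, \qquad \Tr\big(A(I - \Lambda)\big) = \Tr\big(B(I - \Lambda)\big) \le \xi.
\]
The equality here follows from (\ref{average}), since $\Lambda$ commutes with every $U^x$.

Let $T = \Lambda B^{-1/2}$ and $X = T^{1/2} A' T^{1/2}$. Define
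\[
F_1(x) ~=~ q^{-n} \Tr\big(A' T A'_x T\big) ~=~ q^{-n} \Tr\big(X X_x\big).
\]
Since $X$ is positive semidefinite, $F_1 \ge 0$. Since $F_1(x-y) = q^{-n} \Tr(X_y X_x)$ is a Gram matrix, $\wh{F_1} \ge 0$. Moreover,
\[
F_1(0) ~\le~ q^{-n} \|T\|_{op}^2\, \|A'\|_{op} \Tr A' ~\le~ q^{(\chi - 1 + 2\eta) n}.
\]

We compare $F_1$ with $\pi^{\otimes n}$ in two steps, passing through $F_2(x) = q^{-n} \Tr(A T A_x T)$. By (\ref{average}) and $TBT = \Lambda$, we have $\|F_2\|_1 = \Tr(A \Lambda) \le 1$. Next,
\[
F_2(x) - F_1(x) ~=~ q^{-n} \Tr\big((A - A') T A_x T\big) + q^{-n} \Tr\big((A - A') T A'_{-x} T\big).
\]
Both terms are nonnegative. By (\ref{average}) and $A' \le A$, the sum over $x$ of each of them is at most $\Tr\big((A - A')\Lambda\big) \le \xi$. Hence $\|F_2 - F_1\|_1 \le 2\xi$.

For the second step, observe that
\[
\sqrt{\pi^{\otimes n}(x)} = q^{-n/2} \big\|A^{1/2} B^{-1/2} U^x A^{1/2}\big\|_2, \qquad \sqrt{F_2(x)} = q^{-n/2} \big\|A^{1/2} T U^x A^{1/2}\big\|_2.
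\]
By the triangle inequality and (\ref{average}),
\[
\sum_x \Big(\sqrt{\pi^{\otimes n}(x)} - \sqrt{F_2(x)}\Big)^2 ~\le~ q^{-n} \sum_x \big\|A^{1/2} (I - \Lambda) B^{-1/2} U^x A^{1/2}\big\|_2^2 ~=~ \Tr\big(A (I - \Lambda)\big) ~\le~ \xi.
\]
The Cauchy--Schwarz inequality now gives $\|\pi^{\otimes n} - F_2\|_1 \le 2\sqrt{\xi}$.

Finally, let $F_0$ be the symmetrization of $F_1$. It is positive, and $F_0(0) = F_1(0)$. The symmetrization of $\pi^{\otimes n}$ is $\beta_p$, so $\|F_0 - \beta_p\|_1 \le 2\xi + 2\sqrt{\xi}$. The lemma follows with $\gamma = \gamma_0/3$. \qed

To see the relation with \cite{sam}, take $q = 2$ and $0 < p < \frac12$. Let $\sigma$ be the projection on the vector $\big(\sqrt{1-p}, \sqrt p\,\big)$, and let $U$ exchange the two coordinates. The eigenvectors of $B$ are then the Walsh--Fourier characters, and $\Lambda$ is the projection on the characters of weight at most $\big(\frac12 - \sqrt{p(1-p)} + O(\eta)\big) n$. In this case $F_0 = f^2$ with $f = \Lambda \sqrt{\beta_p}$. The matrix $\big(f(y+z)\big)$ is the Gram matrix of \cite{sam} with different weights on the characters, and $a = \ip{F,D}$ measures the squared entries of its off-diagonal blocks.

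\subsection{Proof of Lemma~\ref{lem:test}}
\label{subsec:test}

Choose an integer $m \ge 1$ with $\frac{2}{\tau}\big(1 - \frac{\tau}{2}\big)^m \le \frac18$, and put
\[
\Phi = \Big(\frac{1 + \ell}{2}\Big)^m, \qquad \nu = q^{-n}\, \wh\Phi, \qquad L_0 = \Big\{x:~\ell(x) \le -\frac{\tau}{2}\Big\}.
\]
By (\ref{ell}), $\nu$ is the distribution of the position of the lazy random walk on the Hamming graph after $m$ steps from $0$. Hence $\Phi$ and $\nu$ are positive, $\nu$ is supported on weights at most $m$, and $\nu(0) \ge 2^{-m}$. Also $\wh\nu = \Phi$ and $\Phi \le 1$.

We claim that every positive function $h$ satisfies
\begin{equation}
\label{plotkin}
\sum_{x \in L_0} \Phi(x) h(x) ~\le~ \frac18 \ip{\Phi,h}.
\end{equation}
This is a form of Plotkin's argument. By (\ref{ell}), $\ip{\ell,h}$ is an average of values of $\wh h$, so it is nonnegative. It follows that $\frac{\tau}{2} \sum_{L_0} h \le \sum_{\ell > 0} h$. On $L_0$ we have $\Phi \le 2^{-m}(1 - \tau/2)^m$, and on $\{\ell \ge 0\}$ we have $\Phi \ge 2^{-m}$. By the choice of $m$, this proves (\ref{plotkin}).

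Choose a channel with error $p < \delta$ and information $\chi < R$. Let $F_0$ be given by Lemma~\ref{lem:gram} with $2\eta = R - \chi$. We define
\[
F ~=~ \nu \ast (\Phi F_0).
\]
This function is positive. We check the four properties in order, decreasing $\gamma$ when necessary.

\begin{enumerate}
\item $F(0)$ is an average of values of $\Phi F_0$, and so $F(0) \le F_0(0) \le q^{(R-1)n}$.

\item The mass of $F$ on weights at least $\delta n$ is at most the mass of $F_0$ on weights at least $\delta n - m$. This is exponentially small, since $p < \delta$ and $\|F_0 - \beta_p\|_1$ is exponentially small.

\item We have $F \ge \nu(0) \Phi F_0$, so $4^m F \ge F_0$ on $\{\ell \ge 0\}$. Take $C = 4^m$ and $E = |\beta_p - F_0| + \beta_p \cdot 1_{\{\ell < 0\}}$. Since $p < \theta$, the norm $\|E\|_1$ is exponentially small.

\item We have $\wh F = \Phi \cdot \wh{\Phi F_0}$. So the inequality for $\wh F$ is (\ref{plotkin}) for the positive function $\wh{\Phi F_0} \cdot h$. For large $n$, every point within distance $m$ of $L$ lies in $L_0$. Applying (\ref{plotkin}) to the positive function $F_0 \cdot (\nu \ast h)$, we get
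\[
\sum_{x \in L} F(x) h(x) ~\le~ \sum_{y \in L_0} \Phi(y) F_0(y)\, (\nu \ast h)(y) ~\le~ \frac18 \ip{\Phi F_0,\, \nu \ast h} ~=~ \frac18 \ip{F,h}.
\]
\end{enumerate}
\qed

\section{Proof of Propositions~\ref{pro:css} and \ref{pro:gap}}
\label{sec:appl}

Both propositions follow by inserting explicit channels into Theorem~\ref{thm:main}. For $0 \le x \le 1$ let
\[
\psi(x) ~=~ H\Big(\frac{1 - \sqrt{1-x}}{2}\Big) ~=~ 1 - \frac{1}{\ln 2} \sum_{j \ge 1} \frac{(1-x)^j}{2j(2j-1)}.
\]
This is the entropy, in bits, of a $2 \times 2$ positive semidefinite matrix with trace $1$ and determinant $x/4$. The series shows that $\psi$ is increasing and concave. The channels in the next lemma are the erasure channel and the masked pure-state channel of \cite{ag}. We include the computation for completeness.

\begin{lemma}
\label{lem:channels}
\leavevmode
\begin{enumerate}
\item For $0 < \delta < \theta$ we have $R^*_q(\delta) \le 1 - \delta/\theta$.
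\item For $0 < \delta < \frac12$ and $0 < u \le 1 - 2\delta$ we have $R^*_2(\delta) \le 1 + \psi(u^2) - \psi(u^2 + 2\delta u + 2\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we construct a channel with any prescribed error $0 < p < \delta$, and then let $p$ tend to $\delta$.

For the first claim, take an orthonormal basis indexed by $\Z_q \cup \{\star\}$. Let $U$ shift $\Z_q$ and fix $\star$. Let $\sigma$ be diagonal, with weight $1 - p/\theta$ on $0$ and weight $p/\theta$ on $\star$. For $a \ne 0$ we get $\pi(a) = \frac{p}{q\theta}$, so the error is $p$. The information is $1 - p/\theta$.

For the second claim, let $x = u^2 + 2p(1+u)$, so that $u^2 < x < 1$. Choose a real positive definite $2 \times 2$ matrix $\Gamma$ of trace $1$, with $\Gamma_{00} \Gamma_{11} = x/4$ and $\Gamma_{01}^2 = (x - u^2)/4$. Then $\det \Gamma = u^2/4$, and
\[
\Gamma^{1/2} ~=~ \frac{\Gamma + \frac u2 I}{\sqrt{1+u}}.
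\]
Let $v_0, v_1$ be the columns of $\Gamma^{1/2}$. Let $\sigma = v_0 v_0^t \oplus v_1 v_1^t$, and let $U$ exchange the two summands. Then $\bar\sigma = \frac12 (\Gamma \oplus \Gamma)$, and the non-zero eigenvalues of $\sigma$ are $\Gamma_{00}$ and $\Gamma_{11}$. So the information is $1 + \psi(u^2) - \psi(x)$. The error is
\[
2 \big(v_0^t\, \Gamma^{-1/2} v_1\big)^2 ~=~ 2 \big(\Gamma^{1/2}\big)_{01}^2 ~=~ \frac{x - u^2}{2(1+u)} ~=~ p. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{pro:css}}

Let $C_2 \subsetneq C_1$ define a CSS code of distance at least $\delta n$, and let $\mu_s$ range over the uniform distributions on the $2^k$ cosets of $C_2$ in $C_1$. Points of different cosets differ by an element of $C_1 \setminus C_2$, so this scheme has distance at least $\delta n$. The transform $\wh{\mu_s}$ equals $0$ outside $C_2^{\perp}$ and equals $1$ on $C_1^{\perp}$. Hence $\wh{\mu_s}(\alpha)$ does not depend on $s$ when $|\alpha| < \delta n$, and the dual distance is at least $\delta n$ as well.

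Use Theorem~\ref{thm:main} with $\delta' = \delta$, and Lemma~\ref{lem:channels} with $u = \frac14$. For $\delta \le \frac38$ we get $\frac kn \le V(\delta) + o(1)$, where
\[
V(\delta) ~=~ 1 + 2\psi\Big(\frac{1}{16}\Big) - 2\psi\Big(\frac{1}{16} + \frac{5\delta}{2}\Big).
\]
We have $\psi(1/16) = 0.11761...$, $\psi(7/16) = H(1/8) = 0.54356...$, and $\psi(0.52) = 0.61875...$. Therefore
\[
V(0.15) < 0.1482 \qquad \mbox{and} \qquad V(0.183) < -0.002.
\]
The second inequality proves the first claim of the proposition. It applies to every binary scheme, and so it also proves the first remark after Proposition~\ref{pro:gap}.

For the second claim, note that $R_{GV}$ is convex, so it lies above its tangent at $0.15$. This tangent is
\[
W(\delta) ~=~ R_{GV}(0.15) - (\delta - 0.15) \log_2 17,
\]
and $W(0.15) > 0.1524$, $W(0.183) > 0.017$. Thus $W - V > 0.0042$ at both ends of the interval $[0.15, 0.183]$. Since $\psi$ is concave, so is $W - V$, and the same inequality holds on the whole interval. This proves the second claim.

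The last assertion follows from the two claims and from \cite{crss}, since $R_{GV}$ decreases on $[0.15, 0.189]$ and $R_{GV}(0.189) > 0.001$. \qed

\subsection{Proof of Proposition~\ref{pro:gap}}

The gap of a scheme is $r - t = n + 2 - d - d'$, and the scheme is nontrivial exactly when $d, d' \ge 2$.

For the upper bound, let $x_1 = 0$ and let $x_2$ be a word in which no symbol appears more than $\lceil n/q \rceil$ times. For $s = 1,2$ let $\mu_s$ be uniform on $\{x_s + (a,...,a):~a \in \Z_q\}$. Each coordinate is uniform under both distributions, so $d' \ge 2$. Also $d \ge n - \lceil n/q \rceil$. Hence $g_q(n) \le \lceil n/q \rceil$ for large $n$.

For the lower bound we have to show that nontrivial schemes satisfy $d + d' \le \theta n + o(n)$. We first recall why each of the two distances is at most $\theta n$. Consider the system given by Lemma~\ref{lem:system}. Since $d' \ge 2$, (\ref{Dhat}) shows that $\wh D \ge 0$ at weight one. By (\ref{ell}), $\ip{\ell, D} \ge 0$. So the support of $D$ contains a point with $\ell \ge 0$, and $d \le \theta n$. The same argument in the dual system gives $d' \le \theta n$.

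Now suppose that the lower bound fails. Then there is a sequence of nontrivial schemes of growing length for which $d/n$ and $d'/n$ converge to limits whose sum exceeds $\theta$. Both limits are at most $\theta$, and so both are positive. Choose $\delta, \delta' > 0$ below the respective limits, with $\delta + \delta' > \theta$. By Lemma~\ref{lem:channels},
\[
R^*_q(\delta) + R^*_q(\delta') ~\le~ 2 - \frac{\delta + \delta'}{\theta} ~<~ 1.
\]
This contradicts Theorem~\ref{thm:main}. \qed

\end{document}
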